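\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}{Definition}[section]
\newcommand{\qed}{\hfill$\rule{6pt}{6pt}$}
\newenvironment{proof}{\noindent{\bf Proof:}}{\qed\medskip}
\newenvironment{proofof}[1]{\noindent{\bf Proof of #1:}}{\qed\medskip}
\numberwithin{equation}{section}

\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\expct}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mcY}{\mathcal{Y}}
\newcommand{\mcZ}{\mathcal{Z}}
\newcommand{\crent}{\mathsf{crent}}
\newcommand{\ment}{\mathsf{ment}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\ess}{\mathsf{ess}}

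\title{\bf A short proof of a strong direct product theorem for two-way communication complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Jain's strong direct product theorem for two-way public coin communication in terms of the conditional relative entropy bound. We test the answers on a uniformly random set of coordinates and condition, once, on the test being passed. The proof then needs only the rectangle property of protocols and Jensen's inequality.

The same argument improves the parameters of the theorem, and applies to protocols that may be wrong on a small fraction of the coordinates.
\end{abstract}

\section{Introduction}

Let $f \subseteq \mcX \times \mcY \times \mcZ$ be a relation. In the problem $f^k$, Alice and Bob receive $k$ input pairs and must find a correct answer for every one of them. A strong direct product theorem says that they succeed with probability exponentially small in $k$ if they communicate much less than $k$ times what one copy requires. Jain~\cite{Jain10,Jain15} proved such a theorem for all relations and all input distributions, with the requirement for one copy measured by his conditional relative entropy bound. It extends the result of Jain, Klauck and Nayak~\cite{JKN08} for product distributions, and Jain used it to rederive Klauck's theorem for set disjointness~\cite{Klauck10}.

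We prove the main result of~\cite{Jain10} (Theorem~3.2 there, Theorem~\ref{thm:main} here) from the definitions. Write $c$ for the conditional relative entropy bound at error $\eps$, and $\beta$ for the essentialness of the answer set; both are defined in Section~\ref{sec:bounds}. For $c \geq 2\eps$ we show that $\beta c k/16$ bits allow success probability at most $2^{-\eps \beta k/24}$. Both the communication and the exponent are linear in $\beta$, whereas the original statement is quadratic in $\beta$.

The idea is to test each coordinate independently with probability $1/2$. If $N$ answers are wrong, the test is passed with probability $2^{-N}$. Suppose that passing is not too unlikely, and condition on it. By Jensen's inequality, few answers are wrong on average, many untested coordinates are essential, and the total conditional relative entropy is small. But the definition of $c$ applies to every untested coordinate, and it rules out these three things holding together.

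Jain's proof follows the parallel repetition arguments of Raz~\cite{Raz98} and Holenstein~\cite{Hol09}. It first proves a separate theorem for a min entropy bound, choosing hard coordinates one at a time with repeated uses of Markov's inequality. It then passes to protocols by a Chernoff bound and by discarding two classes of transcripts. The random test replaces all of these steps. Later direct product theorems, for example~\cite{JY12,BRWY13,Suruga26}, concern other measures and include a further step that turns a conditioned distribution into a protocol for one copy. The closest to our argument is that of Suruga~\cite{Suruga26}, who finds the exact communication rate below which success decays exponentially. He conditions on success in a suitably chosen set of coordinates and averages over the coordinates, using the same prefixes and suffixes as we do. His exponent depends on the alphabet sizes, so his theorem as stated does not give Jain's.

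Our ingredients have all appeared before. Conditioning on a prefix of one player's input and a suffix of the other's is taken from the direct sum argument of Braverman and Rao~\cite{BR11}. That the product form of a transcript survives conditioning on success is used in~\cite{Jain10,JY12}. Random subsets of coordinates are used to derive concentration bounds by Rao~\cite{Rao11} and by Impagliazzo and Kabanets~\cite{IK10}. Tyagi and Watanabe~\cite{TW19} prove nonsignalling parallel repetition by a single change of measure. Our contribution is to use the random test itself as that change of measure, so that no coordinate or transcript has to be selected.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:dpt} recalls Jain's bound and proves the theorem. Section~\ref{sec:ment} shows that the same argument also gives the min entropy theorem of~\cite{Jain10}, which our main proof does not use.

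\section{Preliminaries}
\label{sec:prelim}

\subsection*{Information theory}

All sets are finite and logarithms are to base $2$. For a distribution $\mu$ on $\mcX \times \mcY$, we write $\mu(x)$ and $\mu(y)$ for its marginals, $\mu(x|y)$ and $\mu(y|x)$ for its conditionals, and $\mu^k$ for its $k$-fold product. The relative entropy $S(\lambda \| \mu) = \expct_{u \leftarrow \lambda} \log \frac{\lambda(u)}{\mu(u)}$ is nonnegative. The indicator of an event $W$ is $\one_W$. We use Jensen's inequality in the following standard form.

\begin{fact}
\label{fact:jensen}
Let $W$ be an event of probability $2^{-L} > 0$, and let $G$ be a real random variable defined on $W$. Then, by concavity of the logarithm,
\[
\expct[G \mid W] \;\leq\; \log \expct[2^G \mid W] \;=\; L + \log \expct[2^G \one_W].
\]
\end{fact}

\subsection*{Two-way communication complexity}

An answer $z$ is \emph{correct} for $(x,y)$ if $(x,y,z) \in f$, and \emph{wrong} otherwise. As in~\cite{Jain10}, every input has a correct answer, and the output of a protocol is determined by its transcript. A deterministic protocol that communicates at most $d$ bits has at most $2^d$ transcripts. The inputs leading to a given transcript form a rectangle, that is, a set whose indicator has the form $A(x)B(y)$; see~\cite{KN97}. We write $\sD^{2,\mu}_\gamma(f)$ for the least communication of a deterministic two-way protocol for $f$ with error at most $\gamma$ under $\mu$.

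\section{The strong direct product theorem}
\label{sec:dpt}

\subsection{The conditional relative entropy bound}
\label{sec:bounds}

Fix a relation $f \subseteq \mcX \times \mcY \times \mcZ$, a distribution $\mu$ on $\mcX \times \mcY$, a set $S \subseteq \mcZ$ and $0 < \eps < 1$. The following notions are from~\cite{Jain10}.

\begin{definition}[Error and essentialness]
For a distribution $\lambda$ on $\mcX \times \mcY$, let $\err_z(\lambda)$ be the probability under $\lambda$ that $z$ is wrong. Let $E$ be the set of inputs whose correct answers all lie in $S$. The essentialness of $S$ is $\beta = \ess^\mu(f,S) = \mu(E)$.
\end{definition}

\begin{definition}[SM-like]
A distribution $\lambda$ is SM-like for $\mu$ if some distribution $\theta$ satisfies $\theta(y|x) = \mu(y|x)$ on the support of $\theta$, and $\lambda(x|y) = \theta(x|y)$ on the support of $\lambda$.
\end{definition}

Equivalently, there are nonnegative functions $a,b$ such that
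\begin{equation}
\label{eq:sm}
\lambda(x,y) = \mu(x,y)\, a(x)\, b(y).
\end{equation}
Indeed, given~\eqref{eq:sm}, take $\theta$ proportional to $\mu(x,y)a(x)$. Conversely, given $\theta$, take $a(x) = \theta(x)/\mu(x)$ and $b(y) = \lambda(y)/\theta(y)$, with $0/0 = 0$.

\begin{definition}[Conditional relative entropy bound]
For $\lambda$ supported within the support of $\mu$, let
\[
\crent^\mu_\mcY(\lambda) = \expct_{(x,y) \leftarrow \lambda} \log \frac{\lambda(x|y)}{\mu(x|y)}, \qquad
\crent^\mu_\mcX(\lambda) = \expct_{(x,y) \leftarrow \lambda} \log \frac{\lambda(y|x)}{\mu(y|x)},
\]
and let $\cost(\lambda)$ be their sum. The conditional relative entropy bound is
\[
c = \crent^{2,\mu}_\eps(f,S) = \inf \{ \cost(\lambda) : \lambda \text{ is SM-like for } \mu \text{ and } \err_z(\lambda) \leq \eps \text{ for some } z \in S \}.
\]
If no $\lambda$ qualifies, then $c = \infty$ and we read $1/c$ as $0$.
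\end{definition}

Both terms of $\cost(\lambda)$ are averages of relative entropies, so they are nonnegative. We use the definition of $c$ through one linear inequality.

\begin{lemma}
\label{lem:one}
Let $c > 0$ and let $\lambda$ be SM-like for $\mu$. For every $z \in \mcZ$,
\[
\lambda(E) \;\leq\; \frac{\err_z(\lambda)}{\eps} + \frac{\cost(\lambda)}{c}.
\]
If $z \in S$, the right side is at least $1$.
\end{lemma}

\begin{proof}
If $z \in S$, then $\err_z(\lambda) > \eps$ or $\cost(\lambda) \geq c$. If $z \notin S$, then $z$ is wrong everywhere on $E$, so $\lambda(E) \leq \err_z(\lambda)$.
\end{proof}

\subsection{Strong direct product}

\noindent{\bf Notation:} For a string $x$ of length $k$, let $x_{<i} = x_1 \ldots x_{i-1}$, and define $x_{\leq i}$, $x_{>i}$ and $x_{\geq i}$ likewise. The symbols $\beta$ and $c$ keep their meaning from Section~\ref{sec:bounds}.

\medskip

The work lies in the next statement. We deduce Jain's theorem from it before giving its proof.

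\begin{theorem}[Exponential moment of the number of errors]
\label{thm:moment}
Suppose $c \geq 2\eps$. Consider a deterministic protocol for $f^k$ that communicates at most $d \leq \beta c k/16$ bits, and let $N$ be the number of coordinates it answers wrongly on an input drawn from $\mu^k$. Then
\[
\expct[2^{-N}] \;\leq\; 2^{-\eps \beta k/24}.
\]
\end{theorem}

In particular, $\Pr[N \leq r] \leq 2^{r - \eps\beta k/24}$ for every $r \geq 0$. Averaging over the coins gives the same bounds for public coin protocols.

\begin{theorem}[Direct product in terms of $\sD$ and $\crent$, {\cite[Theorem 3.2]{Jain10}}]
\label{thm:main}
Let $0 < \eps < 1/3$, let $k \geq 1$, and let $0 < 200\delta < \beta = \ess^\mu(f,S)$. Put $\delta' = 3(1-\eps/2)^{\floor{\delta \beta k/2}}$. Then
\[
\sD^{2,\mu^k}_{1-\delta'}(f^k) \;\geq\; \delta \cdot \beta \cdot k \cdot \crent^{2,\mu}_\eps(f,S) - k .
\]
\end{theorem}

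\begin{proof}
We may assume that the right side is positive, so $c > 200$. Theorem~\ref{thm:moment} applies to any protocol with fewer than $\delta\beta c k - k$ bits, since $\delta < 1/200$. Using $2^{-\eps} \leq 1 - \eps/2$, its success probability is
\[
\Pr[N = 0] \;\leq\; 2^{-\eps\beta k/24} \;\leq\; (1-\eps/2)^{\beta k/24} \;\leq\; (1-\eps/2)^{\floor{\delta\beta k/2}} \;<\; \delta' .
\]
So its error exceeds $1 - \delta'$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:moment}}
Let $XY \sim \mu^k$ be the input, $M$ the transcript and $Z$ the output. Let $T$ be a uniformly random subset of $[k]$, independent of $XY$, and let $W$ be the event that $Z_i$ is correct for every $i \in T$. Then $\Pr[W \mid XY] = 2^{-N}$. Define $L$ by
\[
2^{-L} = \Pr[W] = \expct[2^{-N}].
\]
We must show that $L \geq \eps\beta k/24$.

Let $\nu$ be the distribution of $XYMT$ conditioned on $W$. We write $\expct_\nu$ for expectation under $\nu$, and $\expct$ for expectation before conditioning. For each $i \in [k]$, put
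\[
R_i = (M, T, X_{<i}, Y_{>i}),
\]
and let $\lambda_i$ be the distribution of $X_iY_i$ given $R_i$, under $\nu$. Thus $\lambda_i$, $Z_i$ and $T$ are all functions of $R_i$. Let $K$ be the number of $i \notin T$ with $(X_i,Y_i) \in E$. We need two claims, proved below.

\begin{claim}
\label{claim:sm}
If $i \notin T$, then $\lambda_i$ is SM-like for $\mu$.
\end{claim}

\begin{claim}
\label{claim:three}
\[
1.\;\; \expct_\nu N \leq L, \qquad
2.\;\; \expct_\nu K \geq \frac{\beta k}{4} - L, \qquad
3.\;\; \sum_{i=1}^k \expct_\nu \cost(\lambda_i) \leq 2(d+L).
\]
\end{claim}

For $i \notin T$, Claim~\ref{claim:sm} lets us apply Lemma~\ref{lem:one} to $\lambda_i$ and $Z_i$. Error and cost are nonnegative, so for every $i$,
\[
\one_{i \notin T} \cdot \lambda_i(E) \;\leq\; \frac{\err_{Z_i}(\lambda_i)}{\eps} + \frac{\cost(\lambda_i)}{c}.
\]
Sum over $i$ and take expectations under $\nu$. The left side becomes $\expct_\nu K$, and the first term on the right becomes $\expct_\nu N/\eps$. Claim~\ref{claim:three} now gives
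\begin{equation}
\label{eq:final}
\frac{\beta k}{4} - L \;\leq\; \frac{L}{\eps} + \frac{2(d+L)}{c}.
\end{equation}
By hypothesis $2d/c \leq \beta k/8$ and $1 + 1/\eps + 2/c \leq 3/\eps$. Hence $\beta k/8 \leq 3L/\eps$, as required.
\end{proofof}

\begin{proofof}{Claim~\ref{claim:sm}}
Fix a value $(m,t,x_{<i},y_{>i})$ of $R_i$ that has positive probability under $\nu$ and has $i \notin t$. Let $z$ be the output at $m$, and let $A(x)B(y)$ be the indicator of the rectangle of $m$. Put $\mu_j(u,v) = 0$ if $j \in t$ and $z_j$ is wrong for $(u,v)$, and $\mu_j(u,v) = \mu(u,v)$ otherwise. Then
\[
\nu(x,y,m,t) = 2^{L-k} A(x) B(y) \prod_{j=1}^k \mu_j(x_j,y_j),
\]
and $\mu_i = \mu$. Summing over $x_{>i}$ and $y_{<i}$ shows that $\lambda_i(x_i,y_i)$ is proportional to
\[
\mu(x_i,y_i)
\Bigl( \sum_{x_{>i}} A(x) \prod_{j>i} \mu_j(x_j,y_j) \Bigr)
\Bigl( \sum_{y_{<i}} B(y) \prod_{j<i} \mu_j(x_j,y_j) \Bigr).
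\]
Since $x_{<i}$ and $y_{>i}$ are fixed, the first bracket depends only on $x_i$ and the second only on $y_i$. This is the form~\eqref{eq:sm}.
\end{proofof}

\begin{proofof}{Claim~\ref{claim:three}}
Each part follows from Fact~\ref{fact:jensen}.

\smallskip
\noindent\emph{Part 1.} Take $G = N$. Since $\Pr[W \mid XY] = 2^{-N}$, we have $\expct[2^N \one_W] = 1$.

\smallskip
\noindent\emph{Part 2.} Take $G = -K$. Before conditioning, $K$ counts $k$ independent events of probability $\beta/2$ each. So $\expct[2^{-K} \one_W] \leq (1-\beta/4)^k \leq 2^{-\beta k/4}$.

\smallskip
\noindent\emph{Part 3.} Take
\[
G = \sum_{i=1}^k \log \frac{\lambda_i(X_i|Y_i)}{\mu(X_i|Y_i)},
\qquad \text{so that} \qquad
\expct_\nu G = \sum_{i=1}^k \expct_\nu \crent^\mu_\mcY(\lambda_i).
\]
For fixed $m,t,y$, define
\[
q_{m,t,y}(x) = \prod_{i=1}^k \nu(x_i \mid m,t,x_{<i},y_{\geq i}),
\]
using an arbitrary distribution on $\mcX$ wherever the condition has probability zero. Summing over $x_k, x_{k-1}, \ldots, x_1$ in that order shows that $\sum_x q_{m,t,y}(x) = 1$. On $W$ we have $2^G = q_{M,T,Y}(X)/\mu^k(X|Y)$. Bounding the term of the actual transcript by the sum over all transcripts,
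\begin{equation}
\label{eq:count}
\expct[2^G \one_W]
\;\leq\; \sum_m \expct\, \frac{q_{m,T,Y}(X)}{\mu^k(X|Y)}
\;\leq\; \sum_m \expct \sum_x q_{m,T,Y}(x)
\;\leq\; 2^d .
\end{equation}
The middle step holds because, given $T$ and $Y$, the string $X$ has distribution $\mu^k(\cdot|Y)$. Therefore $\sum_i \expct_\nu \crent^\mu_\mcY(\lambda_i) \leq d + L$. Exchanging the players and reversing the order of the coordinates leaves each $R_i$ unchanged, and gives the same bound for $\crent^\mu_\mcX$. Adding the two bounds completes the proof.
\end{proofof}

\section{Strong direct product for the relative min entropy bound}
\label{sec:ment}

For $z \in \mcZ^k$, let $\ment^{2,\mu^k}_\gamma(f^k,\{z\})$ be the infimum of $S_\infty(\lambda \| \mu^k) = \log \max_{x,y} \frac{\lambda(x,y)}{\mu^k(x,y)}$ over the distributions $\lambda$ that are SM-like for $\mu^k$ and under which $z$ is wrong for $f^k$ with probability at most $\gamma$. Jain's intermediate theorem bounds this quantity, and the random test proves it too.

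\begin{theorem}[Direct product in terms of $\ment$ and $\crent$, {\cite[Theorem 3.1]{Jain10}}]
Let $0 < \eps < 1/3$ and $0 < 200\delta < 1$. Suppose that at least $\delta_1 k$ coordinates of $z \in \mcZ^k$ lie in $S$. Then
\[
\ment^{2,\mu^k}_{1-(1-\eps/2)^{\floor{\delta\delta_1 k}}}(f^k,\{z\}) \;\geq\; \delta \cdot \delta_1 \cdot k \cdot \crent^{2,\mu}_\eps(f,S).
\]
\end{theorem}

\begin{proof}
We may assume $\delta_1 > 0$ and $c > 0$. Let $\lambda$ be SM-like for $\mu^k$ with $d = S_\infty(\lambda \| \mu^k) < \delta\delta_1 c k$, and let $p$ be the probability under $\lambda$ that $z$ is correct in every coordinate. It suffices to show that $p \leq 2^{-\eps\delta_1 k/24}$, since this is strictly less than $(1-\eps/2)^{\floor{\delta\delta_1 k}}$.

Suppose first that $c < 2\eps$. The distribution $\mu$ is SM-like for itself and has cost $0 < c$, so every answer in $S$ has error more than $\eps$ under $\mu$. Hence
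\[
p \;\leq\; 2^d (1-\eps)^{\delta_1 k} \;\leq\; 2^{-(1-2\delta)\eps\delta_1 k} \;\leq\; 2^{-\eps\delta_1 k/24}.
\]

Now suppose that $c \geq 2\eps$. Run the proof of Theorem~\ref{thm:moment} with $XY \sim \lambda$, with $M$ constant and with $Z = z$. There are three changes.
\begin{enumerate}
\item In Claim~\ref{claim:sm}, take $A,B$ to be nonnegative functions with $\lambda(x,y) = \mu^k(x,y)A(x)B(y)$.
\item In~\eqref{eq:count} there is only one transcript, and the factor $2^d$ comes from $\lambda \leq 2^d \mu^k$.
\item Let $K$ count the $i \notin T$ with $z_i \in S$, so that $\expct[2^{-K}] \leq (3/4)^{\delta_1 k} \leq 2^{-\delta_1 k/4}$. For these coordinates use the last assertion of Lemma~\ref{lem:one}.
\end{enumerate}
We obtain~\eqref{eq:final} with $\delta_1$ in place of $\beta$. Since $2d/c \leq \delta_1 k/8$, it follows that $p \leq 2^{-L} \leq 2^{-\eps\delta_1 k/24}$.
\end{proof}

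\begin{thebibliography}{BRWY13}

\bibitem[BR11]{BR11}
M.~Braverman and A.~Rao.
Information equals amortized communication.
In \emph{Proceedings of FOCS}, 2011. arXiv:1106.3595.

\bibitem[BRWY13]{BRWY13}
M.~Braverman, A.~Rao, O.~Weinstein and A.~Yehudayoff.
Direct products in communication complexity.
In \emph{Proceedings of FOCS}, 2013.

\bibitem[Hol09]{Hol09}
T.~Holenstein.
Parallel repetition: simplification and the no-signaling case.
\emph{Theory of Computing}, 5, 2009.

\bibitem[IK10]{IK10}
R.~Impagliazzo and V.~Kabanets.
Constructive proofs of concentration bounds.
In \emph{Proceedings of APPROX/RANDOM}, 2010.

\bibitem[Jai10]{Jain10}
R.~Jain.
A strong direct product theorem for two-way public coin communication complexity.
arXiv:1010.0846, 2010.

\bibitem[Jai15]{Jain15}
R.~Jain.
New strong direct product results in communication complexity.
\emph{Journal of the ACM}, 62(3), 2015.

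\bibitem[JKN08]{JKN08}
R.~Jain, H.~Klauck and A.~Nayak.
Direct product theorems for classical communication complexity via subdistribution bounds.
In \emph{Proceedings of STOC}, 2008.

\bibitem[JY12]{JY12}
R.~Jain and P.~Yao.
A strong direct product theorem in terms of the smooth rectangle bound.
arXiv:1209.0263, 2012.

\bibitem[Kla10]{Klauck10}
H.~Klauck.
A strong direct product theorem for disjointness.
In \emph{Proceedings of STOC}, 2010.

\bibitem[KN97]{KN97}
E.~Kushilevitz and N.~Nisan.
\emph{Communication Complexity}.
Cambridge University Press, 1997.

\bibitem[Rao11]{Rao11}
A.~Rao.
Parallel repetition in projection games and a concentration bound.
\emph{SIAM Journal on Computing}, 40(6), 2011.

\bibitem[Raz98]{Raz98}
R.~Raz.
A parallel repetition theorem.
\emph{SIAM Journal on Computing}, 27(3), 1998.

\bibitem[Sur26]{Suruga26}
D.~Suruga.
The exact communication threshold for parallel repetition.
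arXiv:2611.01339, 2026.

\bibitem[TW19]{TW19}
H.~Tyagi and S.~Watanabe.
A new proof of nonsignalling multiprover parallel repetition theorem.
arXiv:1901.11105, 2019.

\end{thebibliography}

\end{document}
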